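\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sk}{{\mathcal S}}
\newcommand{\Co}{{\mathcal C}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}

\numberwithin{equation}{section}

\begin{document}
\title[Positive bases of skein algebras]{Positive bases of skein algebras: a classification by non-commutative paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all normalized sequences of polynomials which define a positive basis of the Kauffman bracket skein algebra of a surface, whenever this algebra is non-commutative. The answer was known only for the closed torus, where there is one such sequence. On all the other surfaces there is a continuum of them, and we list them explicitly. For closed surfaces we also classify all positive triangular bases. The proof uses a path model with non-commutative weights to reduce positivity to products of two simple closed curves, where a theorem of Queffelec applies.
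\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be the oriented surface of genus $g$ with $p$ punctures. Put $\Lambda=\Z[q^{\pm1}]$ and $\Lambda_+=\Z_{\geq0}[q^{\pm1}]$. The skein algebra $\Sk$ is spanned over $\Lambda$ by framed links in $\Sigma\times(-1,1)$, multiplied by stacking, modulo the Kauffman relations
$$L_\times=qL_0+q^{-1}L_\infty,\qquad L\sqcup\bigcirc=-(q^2+q^{-2})L.$$
It has a basis consisting of the multicurves $\mu=n_1\ga_1+\dots+n_r\ga_r$, where the $\ga_i$ are disjoint, pairwise non-isotopic, non-contractible simple closed curves \cite{Prz}.

A sequence $P=(P_n)_{n\geq0}$ in $\Lambda[x]$ is {\em normalized} if $P_n$ is monic of degree $n$. It defines another basis,
\begin{equation}\label{seqbasis}
b_\mu=P_{n_1}(\ga_1)\cdots P_{n_r}(\ga_r).
\end{equation}
A basis is {\em positive} if its structure constants lie in $\Lambda_+$, and $P$ is {\em positive on $\Sigma$} if \eqref{seqbasis} is positive. The search for positive bases goes back to Fock and Goncharov \cite{FG} and D.~Thurston \cite{Th}. The work of L\^e \cite{Le} and L\^e, Thurston and Yu \cite{LTY} addresses the following problem.

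\begin{prob}\label{problem}
Determine all normalized sequences which are positive on $\Sigma$.
\end{prob}

Two sequences have been studied in depth. With $x=u+u^{-1}$, they are the Chebyshev polynomials
$$T_0=1,\quad T_n=u^n+u^{-n}\ \ (n\geq1),\qquad S_n=u^n+u^{n-2}+\dots+u^{-n}.$$
They give the {\em bracelets} and the {\em bands} basis. We set $S_n=0$ for $n<0$.

Thurston proved positivity of bracelets at $q=1$ and conjectured it for generic $q$ \cite{Th}. For the closed torus this follows from \cite{FrG}. It was proved for $(g,p)=(1,1),(0,4)$ by Bousseau \cite{Bou}, and for surfaces with boundary by Mandel and Qin \cite{MQ}. Queffelec \cite{Q} proved positivity of bands on every surface except the closed torus; see also \cite{QS} for their role in cluster algebras.

In the other direction, it is shown in \cite{LTY} that a positive sequence with integer coefficients lies between $T$ and $S$, and that $T$ is the only positive sequence on the closed torus. This leaves open which intermediate sequences are positive on the other surfaces.

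From now on we assume that $g\geq1$ or $p\geq4$, so that $\Sk$ is non-commutative, and that $\Sigma$ is not the closed torus. In this paper we solve Problem \ref{problem} for all these surfaces. The answer does not depend on $\Sigma$. Choose $0\leq k\leq\infty$, integers $\ell_1,\dots,\ell_k\geq2$, and, if $k$ is finite, $c\in\{1,2,\dots,\infty\}$. Put $L_j=\ell_1\cdots\ell_j$, and expand $n=\sum_{0\leq j<k}r_jL_j+mL_k$ with $0\leq r_j<\ell_{j+1}$. The positive sequences are exactly
\begin{equation}\label{list}
P_n=\Big(\prod_{0\leq j<k}S_{r_j}(T_{L_j})\Big)\,\big(S_m-S_{m-2c}\big)(T_{L_k}).
\end{equation}
For $k=\infty$ the terms involving $m$ are omitted.

The case $k=0$ interpolates between bracelets ($c=1$) and bands ($c=\infty$). In particular bracelets are positive on closed surfaces too, by a deduction from the case of bands of the kind hoped for in \cite[\S1]{Q}. If $k=\infty$ and all $\ell_j$ equal the same prime, then \eqref{list} is Steinberg's formula for the irreducible characters of $SL_2$ in that characteristic.

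For closed surfaces we also drop the assumption that the basis has the form \eqref{seqbasis}. The positive triangular bases are obtained by choosing a sequence \eqref{list} independently for each curve. Both results are stated in Theorem \ref{main}.

Our tool is the path expansion with non-commutative weights by which Di Francesco and Kedem \cite{DK} proved the affine cases of Kontsevich's positivity conjecture. Here the weights are operators on the skein algebra. We prove a sufficient condition for positivity in Section \ref{suff}, find all sequences satisfying it in Section \ref{class}, and prove that it is necessary in Section \ref{nec}.

\section{Preliminaries}

\subsection{The path model of Di Francesco and Kedem}
In \cite[\S3]{DK}, the non-commutative recursion $R_{n+1}CR_{n-1}=1+R_n^2$ is linearized by two conserved quantities $K$ and $C$:
$$R_{n+1}-KR_n+CR_{n-1}=0,\qquad K=y_1+y_2+y_3,\quad C=y_3y_1,$$
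where the weights $y_i$ are positive. The sign in this recursion is removed by the identity
\begin{equation}\label{DKid}
1-tK+t^2C=(1-ty_3)(1-ty_1)-ty_2.
\end{equation}
It turns $\sum t^nR_n$ into a finite continued fraction, that is, into a sum over paths whose weights are multiplied in order. No commutation between the $y_i$ is needed. We will use \eqref{DKid} with $C=1$, where the recursion is that of the Chebyshev polynomials:
\begin{equation}\label{genfun}
\sum_{n\geq0}t^nS_n(K)=(1-tK+t^2)^{-1},\qquad
\sum_{n\geq0}t^nT_n(K)=(1-t^2)(1-tK+t^2)^{-1}.
\end{equation}

\subsection{Triangular bases and admissible sequences}
A {\em curve} is an isotopy class of non-contractible simple closed curves, possibly peripheral. We write $i(\mu,\nu)$ for the geometric intersection number, and say that $\mu$ {\em crosses} $\nu$ if it is non-zero. We write $\nu\subseteq\mu$ if $\nu$ is obtained by deleting components of $\mu$.

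A basis $(b_\mu)$ of $\Sk$ is {\em triangular} if $b_\mu-\mu$ is a $\Lambda$-combination of multicurves $\nu\subsetneq\mu$. Given such a basis, $\Sk_+$ denotes its $\Lambda_+$-span. A basis element {\em occurs} in an expression if its coefficient is non-zero. Choosing a normalized sequence $P^\ga$ for each curve $\ga$ gives the triangular basis
\begin{equation}\label{prodbasis}
b_\mu=P^{\ga_1}_{n_1}(\ga_1)\cdots P^{\ga_r}_{n_r}(\ga_r).
\end{equation}
We write $S_\mu=\prod_jS_{n_j}(\ga_j)$ for the bands.

A polynomial in disjoint curves $\ga_j$ becomes a Laurent polynomial under $\ga_j=u_j+u_j^{-1}$. We call it {\em $u$-positive} if the resulting coefficients lie in $\Lambda_+$. In one variable, this means that it is a $\Lambda_+$-combination of the $T_n$.

A normalized sequence $P$ is {\em admissible} if
\begin{itemize}
\item[(A1)] each $P_n$ is $u$-positive;
\item[(A2)] each $S_n$ is a $\Lambda_+$-combination of the $P_k$;
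\item[(A3)] each $P_mP_n$ is a $\Lambda_+$-combination of the $P_k$.
\end{itemize}
By (A1) and (A2), both $P_n$ and $S_n-P_n$ are $u$-positive. Hence $P_n$ is a sum of distinct monomials of $S_n$, and in particular it has integer coefficients.

We will use the following two results.

\begin{thm}[Queffelec, main theorem of \cite{Q}]\label{bands}
If $\Sigma$ is not the closed torus, the basis $(S_\mu)$ is positive.
\end{thm}

\begin{thm}[{L\^e, Thurston, Yu \cite[\S2.5]{LTY}}]\label{lty}
If $g\geq1$ or $p\geq4$, a normalized sequence over $\Lambda$ which is positive on $\Sigma$ satisfies {\rm(A1)} and $P_1=x$.
\end{thm}

Theorem \ref{bands} is needed only once, for a product of two curves. In Section \ref{upper} we also quote two product formulas from \cite{LTY}.

\subsection{Symmetry and filtrations}
The reflection of $(-1,1)$ induces an anti-automorphism of $\Sk$ which fixes each multicurve and sends $q$ to $q^{-1}$. We call it the {\em mirror symmetry}.

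If a multicurve $\kappa$ occurs in the product $\mu\nu$, and $\eta$ is a multicurve or a proper arc, then
\begin{equation}\label{subadd}
i(\eta,\kappa)\leq i(\eta,\mu)+i(\eta,\nu).
\end{equation}
Indeed, we may put $\mu$ and $\nu$ in minimal position with $\eta$ and resolve their crossings away from $\eta$. The same inequality holds when $b_\kappa$ occurs in $b_\mu b_\nu$, for any triangular basis. For a curve $\al$, let $\Sk^\al_k$ be the span of the $\mu$ with $i(\al,\mu)\leq k$. It is also spanned by the corresponding $b_\mu$, and it is stable under multiplication by $\al$.

\section{Admissible sequences are positive}\label{suff}

\subsection{Twists and the linear recursion}
We first split multiplication by a curve into three terms. The two outer terms are Luo's products \cite{Luo}. We recall the proof.

\begin{lemma}\label{twist}
Let $\al$ be a curve and $k>0$. There is a permutation $\rho$ of the multicurves $\mu$ with $i(\al,\mu)=k$ such that
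\begin{equation}\label{three}
\al\mu\equiv q^k\rho(\mu)+q^{-k}\rho^{-1}(\mu)\pmod{\Sk^\al_{k-1}},
\end{equation}
and $\rho^k$ is a Dehn twist about $\al$. For any basis of the form \eqref{prodbasis},
\begin{equation}\label{threeb}
\al b_\mu\equiv q^kb_{\rho(\mu)}+q^{-k}b_{\rho^{-1}(\mu)}\pmod{\Sk^\al_{k-1}}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\mu$ meet an annular neighborhood of $\al$ in $k$ radial arcs. If two adjacent crossings are resolved in different ways, an arc turns back. Fewer than $k$ arcs then traverse the annulus, and the result lies in $\Sk^\al_{k-1}$.

The two remaining resolutions have coefficients $q^{\pm k}$. They shift the endpoints on one side of the annulus by one step, in opposite directions. The arcs outside the annulus are unchanged, so no bigon with $\al$ is created. By the bigon criterion, both resolutions are multicurves in minimal position with $\al$. This proves \eqref{three}, which also shows that their isotopy classes depend only on that of $\mu$. The two shifts are inverse to each other, and $k$ equal shifts make a Dehn twist.

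Write $\mu=\mu'+\mu''$, where $\mu'$ consists of the components crossing $\al$. Then $\rho^{\pm1}(\mu)=\rho^{\pm1}(\mu')+\mu''$, and each component of $\rho^{\pm1}(\mu')$ crosses $\al$. Modulo $\Sk^\al_{k-1}$ we therefore have $b_\mu\equiv\mu'b_{\mu''}$ and $b_{\rho^{\pm1}(\mu)}\equiv\rho^{\pm1}(\mu')b_{\mu''}$. Now \eqref{threeb} follows from \eqref{three} and \eqref{subadd}.
\end{proof}

\subsection{Paths with operator weights}
Let $V$ be a free $\Lambda$-module whose basis is divided into two parts, spanning $V'$ and $V_0$. A linear map is {\em positive} if its matrix entries lie in $\Lambda_+$.

\begin{thm}\label{paths}
Let $K$ be an endomorphism of $V$ such that each $S_n(K)$ is positive on $V_0$. Suppose that on $V'$
$$K=y_1+y_2+y_3,$$
where $y_1,y_3$ are mutually inverse positive automorphisms of $V'$, and $y_2:V'\to V$ is positive. Then each $S_n(K)$ is positive on $V$, and each $T_n(K)$ is positive on $V'$.
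\end{thm}
\begin{proof}
Let $G=(1-tK+t^2)^{-1}$, and let $H=(1-ty_1)^{-1}(1-ty_3)^{-1}$, acting on $V'[[t]]$. By \eqref{DKid}, $(1-tK+t^2)H=1-ty_2H$. Hence
\begin{equation}\label{GH}
G=(1+tGy_2)H\qquad\hbox{on }V'.
\end{equation}
The coefficient of $t^n$ on the right is a sum of products of the $y_i$ and of operators $S_j(K)$ with $j<n$. By induction, $S_n(K)$ is positive on $V'$, and so on $V$.

Since $y_3=y_1^{-1}$, we have $(1-t^2)H=\sum_{j\in\Z}t^{|j|}y_1^j$. Multiplying \eqref{GH} by $1-t^2$ and using \eqref{genfun}, we obtain for $n\geq1$
\begin{equation}\label{Tpaths}
T_n(K)=y_1^n+y_3^n+\sum_{|j|<n}S_{n-1-|j|}(K)\,y_2\,y_1^j\qquad\hbox{on }V'.
\end{equation}
Every term is positive.
\end{proof}

In the skein algebra, the steps $y_1$ and $y_3$ move along an orbit of $\rho$, while $y_2$ lowers the intersection number with $\al$. The iteration of \eqref{GH} therefore terminates. It gives a sum over paths in the set of multicurves, followed until they become disjoint from $\al$. The weights must be kept in the order of the steps, since $y_2$ does not commute with $y_1$.

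\begin{example}\label{sphere}
In a four-holed sphere with boundary curves $\ga_1,\dots,\ga_4$, let $\al$ enclose $\ga_1,\ga_2$, and let $\be_0$ enclose $\ga_2,\ga_3$ and meet $\al$ twice. Put $\be_j=\rho^j(\be_0)$. Then
$$\al\be_j=q^2\be_{j+1}+c_j+q^{-2}\be_{j-1},$$
where $c_j=\ga_1\ga_3+\ga_2\ga_4$ for even $j$ and $c_j=\ga_1\ga_4+\ga_2\ga_3$ for odd $j$. Equation \eqref{Tpaths} reads
$$T_n(\al)\be_0=q^{2n}\be_n+q^{-2n}\be_{-n}+\sum_{|j|<n}q^{2j}c_jS_{n-1-|j|}(\al),$$
in agreement with \cite[\S4]{LTY}.
\end{example}

\subsection{Positivity}

\begin{thm}\label{positive}
If each $P^\ga$ is admissible, the basis \eqref{prodbasis} is positive.
\end{thm}
\begin{proof}
We prove $b_\mu b_\nu\in\Sk_+$ by induction on $N=i(\mu,\nu)$. For $N=0$ this is (A3), applied to each curve. Let $N>0$.

Let $\mu''$ consist of the components of $\mu$ not crossing $\nu$, and $\nu''$ of the components of $\nu$ not crossing $\mu$. Write $b_\mu b_\nu=b_{\mu''}(b_{\mu'}b_{\nu'})b_{\nu''}$. By \eqref{subadd}, all terms of $b_{\mu'}b_{\nu'}$ are disjoint from $\mu''$ and $\nu''$. By the case $N=0$, it suffices to treat $b_{\mu'}b_{\nu'}$. So we assume $\mu''=\nu''=\emptyset$.

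Suppose $\mu=\mu_1+\mu_2$, with both parts non-empty and with no curve in common. Then $b_\mu=b_{\mu_1}b_{\mu_2}$, and $b_{\mu_2}b_\nu\in\Sk_+$ by induction. Each $b_\kappa$ occurring in it satisfies $i(\mu_1,\kappa)\leq i(\mu_1,\nu)<N$, so the induction applies again. The same argument works for $\nu$. We are left with $\mu=n\al$ and $\nu=m\be$, for two curves $\al,\be$.

If $n=m=1$, then $b_\mu b_\nu=\al\be$ is a $\Lambda_+$-combination of bands by Theorem \ref{bands}. Each band lies in $\Sk_+$ by (A2).

Otherwise we may assume $n\geq2$, because the mirror symmetry fixes our basis. Then $k=i(\al,\nu)=N/n<N$. Let $K$ be left multiplication by $\al=b_\al$ on $V=\Sk^\al_k$. It is positive by induction. Let $V_0=\Sk^\al_0$, and let $V'$ be the span of the other basis elements of $V$. Each $S_j(K)$ is positive on $V_0$ by (A2) and (A3). For $b_\kappa\in V'$ put
$$y_1b_\kappa=q^{i(\al,\kappa)}b_{\rho(\kappa)},\qquad
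y_3b_\kappa=q^{-i(\al,\kappa)}b_{\rho^{-1}(\kappa)},\qquad y_2=K-y_1-y_3.$$
By \eqref{threeb}, $y_2b_\kappa$ is the part of $Kb_\kappa$ which has smaller intersection number with $\al$. Hence $y_2$ is positive. Theorem \ref{paths} gives $T_j(\al)b_\nu\in\Sk_+$ for all $j\geq0$, and (A1) gives $P^\al_n(\al)b_\nu\in\Sk_+$.
\end{proof}

\section{The list of admissible sequences}\label{class}

In this section we work in $\Z[x]$. Given $P$, let $\Co$ be its $\Z_{\geq0}$-span. The {\em exponents} of a polynomial are the powers of $u$ present in it. Suppose $P$ is admissible and $0\neq f\in\Co$. We will repeatedly use two facts: $P_{\deg f}$ occurs in $f$, and if $P_k$ occurs in $f$, then all its exponents are exponents of $f$.

\subsection{Two constructions}
For $1\leq c\leq\infty$, put $S^{(c)}_n=S_n-S_{n-2c}$. For $\ell\geq2$ and a normalized sequence $Q$, put
$$\Fr_\ell(Q)_{r+\ell m}=S_r(x)\,Q_m(z),\qquad z=T_\ell(x),\quad 0\leq r<\ell.$$
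For finite $k$, the sequence \eqref{list} is $\Fr_{\ell_1}\cdots\Fr_{\ell_k}(S^{(c)})$.

\begin{lemma}\label{constr}
All the sequences \eqref{list} are admissible.
\end{lemma}
\begin{proof}
Clearly $S$ is admissible, and $S^{(c)}$ satisfies (A1) and (A2). For finite $c$,
$$S_{c-1}T_j=S_{c-1+j}+S_{c-1-j}\ \ (1\leq j<c),\qquad S_{c-1}T_j=S^{(c)}_{c-1+j}\ \ (j\geq c).$$
Thus $S_{c-1}f\in\Co$ for every $u$-positive $f$. The product $S^{(c)}_mS^{(c)}_n$ has this form if $m$ or $n$ is at least $2c-1$. Otherwise it equals $S_mS_n\in\Co$. This proves (A3).

Let $Q$ be admissible. Then $\Fr_\ell(Q)$ satisfies (A1). Comparing exponents gives
\begin{equation}\label{steinberg}
S_{r+\ell m}(x)=S_r(x)S_m(z)+S_{\ell-2-r}(x)S_{m-1}(z),
\end{equation}
which proves (A2). The cone $\Co$ contains each $S_r(x)S_{r'}(x)$ and is stable under multiplication by each $Q_m(z)$. This proves (A3).

Finally, the terms of degree less than $L_k$ of $\Fr_{\ell_1}\cdots\Fr_{\ell_k}(Q)$ do not depend on $Q$. Each instance of (A1)--(A3) involves finitely many terms, so the case $k=\infty$ follows.
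\end{proof}

\subsection{The first departure from $S$}

\begin{lemma}\label{first}
Let $P\neq S$ be admissible, and let $\ell\geq2$ be minimal with $P_\ell\neq S_\ell$. Then either $P_\ell=T_\ell$, or $\ell=2c\geq4$ and $P=S^{(c)}$.
\end{lemma}
\begin{proof}
Two polynomials $S_j$ of the same parity have a common exponent. So (A2) forces $P_\ell=S_\ell-S_j$ for a single $j\equiv\ell\pmod 2$. For the same reason, $S_{\ell+1}-P_{\ell+1}$ is zero or a single $S_{j'}$. If $0<j<\ell-2$, then
$$xP_\ell=S_{\ell+1}+S_{\ell-1}-S_{j+1}-S_{j-1}$$
has a negative coefficient at $P_{j+1}$ or at $P_{j-1}$. Hence either $j=\ell-2$ and $P_\ell=T_\ell$, or $j=0$ and $\ell=2c\geq4$.

In the second case, suppose $P_k=S^{(c)}_k$ for $k\leq n$, where $n\geq2c$. Then $xP_n=S^{(c)}_{n+1}+P_{n-1}$. The coefficient of $u^{n-1}$ is $2$ in $xP_n$ and at most $1$ in $P_{n+1}$. So $P_{n-1}$ occurs in $xP_n$, and $S^{(c)}_{n+1}-P_{n+1}\in\Co$. All exponents of $S^{(c)}_{n+1}$ have absolute value at least $n+3-2c$, whereas each $P_k$ with $k\leq n$ has a smaller one. Therefore $P_{n+1}=S^{(c)}_{n+1}$.
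\end{proof}

\subsection{The case $P_\ell=T_\ell$}
In this subsection $P$ is admissible, $P_r=S_r$ for $r<\ell$, and $P_\ell=z=T_\ell(x)$.

Since $P_{\ell m}$ occurs in $z^m$, its exponents lie in $\ell(m+2\Z)$. Thus $P_{\ell m}=Q_m(z)$ for a normalized sequence $Q$. We abbreviate $Q_m(z)$ to $Q_m$. Only the $Q_j$ can occur in an element of $\Co\cap\Z[z]$. Hence $Q$ satisfies (A1) and (A3), and only those $Q_j$ with $j\not\equiv m\pmod2$ occur in $zQ_m$.

For $0\leq r<\ell$, put $F_{r,m}=S_r(x)Q_m\in\Co$, and let $F_{-1,m}=0$. Then
\begin{equation}\label{walk}
xF_{r,m}=F_{r+1,m}+F_{r-1,m}\ \ (r<\ell-1),\qquad xF_{\ell-1,m}=2F_{\ell-2,m}+zQ_m.
\end{equation}
Let $N_m$ be the set of terms of $P$ which occur in some $F_{r,m}$. Its elements have no exponent in $\ell(m+1+2\Z)$. We will show that the sets $N_m$ are disjoint unless $P=T$.

Let $X_m$ be the following operator: multiply by $x$, expand in the basis $P$, and delete all $Q_j$ with $j\not\equiv m\pmod2$. It has a non-negative matrix and depends only on the parity of $m$. By \eqref{walk}, it preserves the span of $N_m$. An {\em $X_m$-path} is a sequence of terms of $P$, each occurring in the image of the previous one under $X_m$.

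\begin{lemma}\label{connected}
There is an $X_m$-path from any element of $N_m$ to $Q_m$. If $m\neq m'$ have the same parity, then $N_m\cap N_{m'}=\emptyset$. The only $Q_j$ in $N_m$ is $Q_m$.
\end{lemma}
\begin{proof}
Put $x_0=2\cos(\pi/2\ell)$, so that $T_j(x_0)>0$ for $j<\ell$ and $T_\ell(x_0)=0$. By \eqref{walk},
$$e=\sum_{r=0}^{\ell-1}T_{\ell-1-r}(x_0)F_{r,m}$$
satisfies $X_me=x_0e$. It has a strictly positive coefficient at each element of $N_m$. Define a linear form by
$$\lambda(u^j)=\big|\cos\big(\pi(j-\ell m)/2\ell\big)\big|.$$
It vanishes on the deleted $Q_j$. For $f\in N_m$ it satisfies $\lambda(f)>0$ and $\lambda(X_mf)=x_0\lambda(f)$, since the exponents of $f$ avoid the zeros of the cosine.

Let $N'\subseteq N_m$ be the set of endpoints of $X_m$-paths starting at a given $f$. Write $e=e'+e''$, where $e'$ is the part of $e$ supported on $N'$. Apply $\lambda$ to the $N'$-part of the equation $X_me=x_0e$. The terms involving $e'$ cancel, so the $N'$-part of $X_me''$ vanishes. Thus no path in $N_m$ enters $N'$ from outside. But \eqref{walk} gives a path from $Q_m$ to $f$. Hence $Q_m\in N'$.

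If $f\in N_m\cap N_{m'}$ with $m\equiv m'\pmod2$, we get $Q_m\in N_{m'}$ and $Q_{m'}\in N_m$. Comparing degrees gives $m=m'$. The last assertion follows from this and from the restriction on exponents.
\end{proof}

\begin{lemma}\label{disjoint}
If the sets $N_m$ are not pairwise disjoint, then $P=T$.
\end{lemma}
\begin{proof}
Call $f$ {\em shared} if $f\in N_m\cap N_{m'}$ with $m\neq m'$. Then $m,m'$ have opposite parities, and:
\begin{itemize}
\item[(i)] Each term occurring in $zf$ is shared. Indeed, $zF_{r,m}$ is a sum of elements $F_{r,j}$ with $j\not\equiv m\pmod 2$, and likewise for $m'$.
\item[(ii)] Each term occurring in $xf$ lies in $N_m\cap N_{m'}$, or is $Q_m$ or $Q_{m'}$. This follows from \eqref{walk} and Lemma \ref{connected}.
\end{itemize}
Let $J\neq\emptyset$ be the set of $j$ for which $N_j$ contains a shared element. By (ii) and Lemma \ref{connected}, $j\in J$ if and only if $Q_j$ occurs in $xf$ for some shared $f$. By (i), the span of the $Q_j$ with $j\in J$ is therefore stable under multiplication by $z$.

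We claim that $0\in J$. Take $j\in J$. Since $S_jT_k=S_{j+k}+S_{j-k}$ for $1\leq k\leq j$,
\begin{equation}\label{unit}
S_j(z)Q_j-1\quad\hbox{is a sum of polynomials }S_i(z).
\end{equation}
The same is true of $z^j-S_j(z)$. By \eqref{steinberg},
\begin{equation}\label{stein}
S_{\ell-1}(x)S_i(z)=S_{\ell i+\ell-1}(x)\in\Co.
\end{equation}
It follows that $S_{\ell-1}(x)(z^jQ_j-1)\in\Co$. So $P_{\ell-1}\in N_0$ occurs in $S_{\ell-1}(x)z^jQ_j$, which is a sum of elements $F_{\ell-1,i}$ with $i\in J$. This proves the claim.

Hence $1$ occurs in $xf$ for some $f\in N_0\cap N_{m'}$, with $m'$ odd. As $N_0=\{S_0,\dots,S_{\ell-1}\}$, we must have $f=x$. If $\ell\geq3$, then (ii) gives $S_2\in N_{m'}$. This is impossible, because $S_2$ has the exponent $0$.

So $\ell=2$ and $x^2=Q_1+2$, and (ii) gives $m'=1$. Thus $x$ occurs in $xz=T_3+x$, and $P_3=T_3$. We finish as in \cite[\S4]{LTY}. If $n\geq4$ and $P_k=T_k$ for $k<n$, then $P_n$ occurs in both $T_1T_{n-1}$ and $T_2T_{n-2}$. Their only common exponents are $\pm n$, so $P_n=T_n$.
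\end{proof}

\begin{lemma}\label{frob}
If $P\neq T$, then $Q$ is admissible and $P=\Fr_\ell(Q)$.
\end{lemma}
\begin{proof}
We have $P_{r+\ell m}\in N_m$ for $0\leq r<\ell$, and by Lemma \ref{disjoint} these exhaust $N_m$. Hence $P_{r+\ell m}=W_{r,m}(x)Q_m$, with $W_{r,m}$ monic of degree $r$. If $\deg W<\ell$, the expansion of $W(x)\sum_ma_mQ_m$ in the basis $P$ is therefore found by expanding $W$ in the $W_{r,m}$, separately for each $m$.

Apply this to \eqref{stein}. The coefficient of $P_{\ell-1+\ell m}$ is the coefficient of $Q_m$ in $S_i(z)$. Thus $Q$ satisfies (A2).

Now $P_{r+\ell m}S_m(z)\in\Co$, and $Q_0$ occurs in $Q_mS_m(z)$ by \eqref{unit}. So $W_{r,m}$ is a non-negative combination of the $W_{s,0}=S_s$, and $P_{r+\ell m}-F_{r,m}$ is $u$-positive. Its negative lies in $\Co$, so it is zero.
\end{proof}

\begin{thm}\label{admissible}
The admissible sequences are exactly the sequences \eqref{list}. Different parameters give different sequences.
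\end{thm}
\begin{proof}
By Lemmas \ref{first} and \ref{frob}, an admissible sequence is either some $S^{(c)}$, or $\Fr_\ell(Q)$ with $Q$ admissible. Iterating gives \eqref{list}. The converse is Lemma \ref{constr}. The first departure of $\Fr_\ell(Q)$ from $S$ determines $\ell$, and hence $Q$. It also distinguishes $\Fr_\ell(Q)$ from $S^{(c)}$, except for $\ell=2$, $c=1$, where the terms of degree $3$ differ.
\end{proof}

\section{Necessity and the main theorem}\label{nec}

In this section $(b_\mu)$ is a positive triangular basis. We treat two cases together:
\begin{itemize}
\item[(I)] the basis has the form \eqref{seqbasis};
\item[(II)] $\Sigma$ is closed of genus $g\geq2$, and the basis is arbitrary.
\end{itemize}

\subsection{The lower bound}

\begin{lemma}\label{lower}
Each $b_\mu$ is $u$-positive.
\end{lemma}
\begin{proof}
Case (I) is Theorem \ref{lty}. In case (II) we extend the argument of \cite{Le} to several curves. Let $\ga_1,\dots,\ga_r$ be the curves of $\mu$, and choose a curve $\be$ with $k_j=i(\ga_j,\be)>0$ for all $j$. Filter $\Sk$ by the total intersection number with the $\ga_j$.

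The shifts $\rho_j$ of Lemma \ref{twist} take place in disjoint annuli, so they commute and preserve each $k_j$. Write $b_\mu=\sum_{m\in\Z^r}f_mu^m$. By \eqref{three},
\begin{equation}\label{probe}
b_\mu b_\be\equiv\sum_{m\in\Z^r}q^{k\cdot m}f_m\,\rho^m(\be)
\end{equation}
modulo lower terms of the filtration. The multicurves $\rho^m(\be)$ are distinct, since a non-trivial product of powers of the Dehn twists about the $\ga_j$ cannot fix $\be$. Each of their components crosses some $\ga_j$, so $\rho^m(\be)\equiv b_{\rho^m(\be)}$. Positivity gives $f_m\in\Lambda_+$.
\end{proof}

\subsection{The upper bound}\label{upper}
For sequences with integer coefficients, the upper bound of \cite{LTY} is read off from the lowest power of $q$ in two product formulas. We use the same formulas together with their mirror images, which removes the integrality assumption. They are proved in \cite[\S5]{LTY}.

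In a one-holed torus with boundary $\delta$, let $\al$ and $\be_n$ be the curves $(1,0)$ and $(n,1)$. For $n\geq1$,
\begin{equation}\label{torusformula}
\be_n\be_0=q^{-n}T_n(\al)+q^nA_n+(\delta+q^2+q^{-2})\sum_{j=1}^{\lfloor n/2\rfloor}q^{4j-n-2}S_{n-2j}(\al).
\end{equation}
Here $A_n$ is a curve for odd $n$, and $T_2(\be_{n/2})$ for even $n$. The lowest term in $q$ is $q^{-n}S_n(\al)$. For $n=2$ the right side is $q^{-2}S_2(\al)+\delta+q^2S_2(\be_1)$.

In the four-holed sphere of Example \ref{sphere}, for $n\geq1$,
\begin{equation}\label{sphereformula}
\be_n\be_0=q^{-2n}S_n(\al)+q^{2n}B_n+g_n+h_n.
\end{equation}
Here $B_n$ is a curve for odd $n$, and $S_2(\be_{n/2})$ for even $n$. The term $g_n$ is a combination of multicurves $\ga_i\ga_j\be_m$, and $h_n$ is a polynomial in $\al,\ga_1,\dots,\ga_4$. All powers of $q$ in $g_n,h_n$ lie strictly between $-2n$ and $2n$. The first cases are $g_1+h_1=\ga_1\ga_2+\ga_3\ga_4$ and
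$$g_2+h_2=q^2c_0\be_1+q^{-2}(\ga_1\ga_2+\ga_3\ga_4)\al+\ga_1\ga_2\ga_3\ga_4+\sum_{j=1}^4S_2(\ga_j)+2.$$

We need two bounds on $h_n$. Since $i(\be_n,\be_0)=2n$ and $i(\al,\be_0)=2$, the mirror image of \eqref{three} shows that $h_n$ has degree less than $n$ in $\al$. Its degree in each $\ga_j$ is at most $2$. This follows from \eqref{subadd} for the two arcs disjoint from $\al$ which join distinct holes, as each $\be_m$ meets each of them once.

Call a multicurve $\sum n_j\ga_j$ {\em settled} if $S_n(\ga_j)\in\Sk_+$ for all $j$ and all $n\leq n_j$. If $\mu$ is settled and $\nu\subseteq\mu$, then $S_\nu\in\Sk_+$. By Lemma \ref{lower},
\begin{equation}\label{zeroone}
b_\nu\ \hbox{ is a sum of distinct monomials of }S_\nu .
\end{equation}
In particular $\mu$ is an integer combination of the $b_\nu$.

Call an integer combination of multicurves {\em tame} if its coefficients in the basis $(b_\mu)$ lie in $\Z-\Lambda_+$. Sums of tame elements are tame. By the above and Lemma \ref{lower}, the following are tame: integer combinations of settled multicurves, all curves, and $S_2(\ga)$ for a settled curve $\ga$.

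\begin{lemma}\label{extreme}
Let $\be,\be'\in\Sk_+$ be curves with $\be\be'=q^{-k}S_n(\al)+\sum_{j>-k}q^jZ_j$, where each $Z_j$ is tame. Then $S_n(\al)\in\Sk_+$.
\end{lemma}
\begin{proof}
Let $d$ be a coefficient of $S_n(\al)$ in the basis $(b_\mu)$. Positivity of $\be\be'$ gives $d\in\Lambda_++q\Z[q]$. By the mirror symmetry, $\be'\be=q^kS_n(\al)+\sum q^{-j}Z_j$. This gives $d\in\Lambda_++q^{-1}\Z[q^{-1}]$. Hence $d\in\Lambda_+$.
\end{proof}

\begin{lemma}\label{settled}
Every multicurve is settled.
\end{lemma}
\begin{proof}
In case (I), all curves are settled by Theorem \ref{lty}, and the condition $S_n(\ga)\in\Sk_+$ does not depend on $\ga$. The surface contains a one-holed torus with non-contractible boundary, or a four-holed sphere with four distinct non-contractible boundary curves. Apply Lemma \ref{extreme} to \eqref{torusformula} or \eqref{sphereformula}, by induction on $n$. For $n=2$, tameness is visible in the explicit formulas. For $n\geq3$, all other terms have multiplicities less than $n$, and so are settled.

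In case (II), write $b_\ga=\ga+e_\ga$ with $e_\ga\in\Lambda_+$. A non-separating curve $\al$ lies in a one-holed torus. By \eqref{torusformula}, the coefficient of $b_\emptyset=1$ in $b_{\be_1}b_{\be_0}$ is
$$-q^{-1}e_\al-qe_{A_1}-e_{\be_0}e_{\be_1}.$$
So $e_\al=0$, and $\al$ is settled.

A separating curve $\al$ lies in a four-holed sphere whose boundary curves are non-separating, though possibly not distinct. The curves $\be_m$ are then non-zero in homology, hence non-separating. Now Lemma \ref{extreme} settles $n\al$ in the following order:
\begin{enumerate}
\item $\al$ non-separating and $n=2$, by \eqref{torusformula};
\item $\al$ separating and $n=1$, by \eqref{sphereformula};
\item $\al$ non-separating and $n=3,4,\dots$, by \eqref{torusformula};
\item $\al$ separating and $n=2,3,\dots$, by \eqref{sphereformula}.
\end{enumerate}
At each stage the other terms are tame by the preceding stages.
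\end{proof}

\subsection{Factorization}

\begin{lemma}\label{factor}
In case {\rm(II)}, the basis has the form \eqref{prodbasis}.
\end{lemma}
\begin{proof}
Let $\al$ be a curve disjoint from $\nu$ which is not a component of $\nu$. We first show that
\begin{equation}\label{multone}
b_{\al+\nu}=\al\,b_\nu.
\end{equation}
Write $\al b_\nu=b_{\al+\nu}+E$ with $E\in\Sk_+$. By \eqref{zeroone}, $E$ is a sum of elements $b_{\al+\nu'}$ with $\nu'\subsetneq\nu$. Moreover $E=\al E'$, where $E'$ is a $u$-positive polynomial in the curves of $\nu$. Multiplying by $\al$ gives
$$S_2(\al)b_\nu-\al E=\al\,b_{\al+\nu}-b_\nu.$$
The left side shows that the coefficient of $b_\nu$ lies in $\Lambda_+$, since $b_\nu$ does not occur in $\al E$. The right side shows the same for all other coefficients. Thus $S_2(\al)b_\nu-\al^2E'$ is $u$-positive. But $S_2(\al)b_\nu$ has coefficients $0$ and $1$, whereas $\al^2=u^2+2+u^{-2}$. Hence $E'=0$, which proves \eqref{multone}.

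Next let $\mu=n\al+\nu$. Extend its curves to a pants decomposition. Cutting along all curves of the decomposition except $\al$ leaves a one-holed torus or a four-holed sphere containing $\al$. Take $\be=\be_0$ in this piece, and filter by intersection with $\al$ alone. Then \eqref{probe} holds with $m\in\Z$, where the $f_m$ are now polynomials in the curves of $\nu$. Each $\rho^m(\be)$ is a curve disjoint from $\nu$. By \eqref{multone} and positivity, $f_m\in\Sk_+$.

Thus every $b_{k\al+\nu'}$ with $\nu'\subseteq\nu$ is a $\Lambda_+$-combination of the linearly independent elements $T_m(\al)b_\kappa$, $\kappa\subseteq\nu$. The product $b_{n\al}b_\nu$ is a $\Lambda_+$-combination of such basis elements, and $b_\mu$ occurs in it. Since this product involves only $\kappa=\nu$, so does $b_\mu$. That is, $b_\mu=W(\al)b_\nu$ with $W$ monic.

By induction on the number of distinct curves, $b_\nu$ is the product \eqref{prodbasis}, with $P^\ga_k(\ga)=b_{k\ga}$. If $\nu\neq\emptyset$, exchange the roles of $\al$ and a curve of $\nu$. Comparing the two factorizations of $b_\mu$ gives $W=P^\al_n$.
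\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $\Sigma$ have genus at least $1$ or at least $4$ punctures, and suppose it is not the closed torus.
\begin{itemize}
\item[(a)] A normalized sequence over $\Z[q^{\pm1}]$ is positive on $\Sigma$ if and only if it is one of the pairwise distinct sequences \eqref{list}.
\item[(b)] If $\Sigma$ is closed, a triangular basis of its skein algebra is positive if and only if it has the form \eqref{prodbasis}, where each $P^\ga$ is one of the sequences \eqref{list}.
\end{itemize}
\end{thm}
\begin{proof}
All these bases are positive by Lemma \ref{constr} and Theorem \ref{positive}. Conversely, a positive basis as in (a) or (b) has the form \eqref{prodbasis}, by definition or by Lemma \ref{factor}. Each $P^\ga$ satisfies (A1) by Lemma \ref{lower}, (A2) by Lemma \ref{settled}, and (A3) by positivity. Theorem \ref{admissible} completes the proof.
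\end{proof}

\begin{thebibliography}{99}

\bibitem{Bou} P. Bousseau, {\em Strong positivity for the skein algebras of the $4$-punctured sphere and of the $1$-punctured torus}, Comm. Math. Phys. {\bf 398} (2023). arXiv:2009.02266.

\bibitem{DK} P. Di Francesco and R. Kedem, {\em Discrete non-commutative integrability: the proof of a conjecture by M. Kontsevich}, Int. Math. Res. Not. (2010).

\bibitem{FG} V. Fock and A. Goncharov, {\em Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES {\bf 103} (2006).

\bibitem{FrG} C. Frohman and R. Gelca, {\em Skein modules and the noncommutative torus}, Trans. Amer. Math. Soc. {\bf 352} (2000).

\bibitem{Le} T. T. Q. L\^e, {\em On positivity of Kauffman bracket skein algebras of surfaces}, Int. Math. Res. Not. (2018). arXiv:1603.08265.

\bibitem{LTY} T. T. Q. L\^e, D. P. Thurston and T. Yu, {\em Lower and upper bounds for positive bases of skein algebras}, Int. Math. Res. Not. (2021). Section numbers refer to arXiv:1908.05775.

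\bibitem{Luo} F. Luo, {\em Simple loops on surfaces and their intersection numbers}, J. Differential Geom. {\bf 85} (2010).

\bibitem{MQ} T. Mandel and F. Qin, {\em Bracelets bases are theta bases}, arXiv:2301.11101.

\bibitem{Prz} J. H. Przytycki, {\em Skein modules of $3$-manifolds}, Bull. Polish Acad. Sci. Math. {\bf 39} (1991).

\bibitem{QS} F. Qin and C. Shen, {\em Band bases as common triangular bases in cluster algebras from surfaces}, arXiv:2606.02164.

\bibitem{Q} H. Queffelec, {\em $\mathfrak{gl}_2$ foam functoriality and skein positivity}, arXiv:2209.08794.

\bibitem{Th} D. P. Thurston, {\em Positive basis for surface skein algebras}, Proc. Natl. Acad. Sci. USA {\bf 111} (2014).

\end{thebibliography}

\end{document}
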